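\documentclass[12pt]{amsart}

\usepackage[english]{babel}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks, citecolor = blue]{hyperref}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{leftmargin=25pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\let \la=\lambda
\let \e=\varepsilon
\let \f=\varphi
\let \ga=\gamma

\allowdisplaybreaks

\begin{document}
\title[Maximal operator of a positive semigroup]
{The maximal operator of a positive semigroup on Banach function spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that the maximal operator of a positive semigroup is bounded on a Banach function space $X$. We prove that the dual maximal operator is bounded on $X'$ if and only if the Fefferman--Stein inequality holds on $X$, if and only if the generator has a bounded $H^\infty$-calculus. No kernel estimates, doubling, contractivity or geometric properties of $X$ are assumed, and the constants are universal. We also show that the dual bound does not follow from concavity, in contrast to the Euclidean case.
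\end{abstract}

\maketitle

\section{Introduction}
Let $(\Omega,\mu)$ be a $\sigma$-finite measure space, and let $X$ be a Banach function space over $\Omega$ with associate space $X'$.

When $\Omega={\mathbb R}^n$, much of the harmonic analysis on $X$ is governed by one condition: the Hardy--Littlewood maximal operator is bounded on both $X$ and $X'$. By a theorem of Rutsky \cite{R18}, this is equivalent to the boundedness of the Riesz transforms. Assuming the bound on $X$, Lerner characterized the bound on $X'$, first by the Fefferman--Stein inequality \cite{L10} and then by means of the local maximal operator \cite{L24}. The second criterion settled two conjectures of Nieraeth \cite{N23} on rescaled spaces. Recently Lerner \cite{L26} proved that the bound on $X'$ is automatic if $X$ is $s$-concave for some $s<\infty$, as conjectured in \cite{N26}.

All these results depend on the geometry of cubes. Our aim is to show that the central principle, that the two maximal inequalities control the sharp function, the square function and singular integrals, does not depend on it. It holds for every positive semigroup.

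By a \emph{positive semigroup on $X$} we mean a uniformly bounded, strongly continuous semigroup $T_t=e^{-tA}$ of positive operators on $X$ whose adjoints map $X'$ into itself. The last requirement is automatic if the norm of $X$ is order continuous. The restriction of an adjoint to $X'$ is marked by a prime. Set
$$Mf:=\sup_{t>0}\frac1t\int_0^tT_s|f|\,ds,\qquad M'g:=\sup_{t>0}\frac1t\int_0^tT_s'|g|\,ds.$$
For a symmetric semigroup $M'=M$. For the heat semigroup on ${\mathbb R}^n$, $M$ is pointwise comparable to the Hardy--Littlewood maximal operator.

Let $P_t:=e^{-t\sqrt A}$ be the Poisson semigroup. The corresponding sharp function and Littlewood--Paley function are
$$f^{\#}:=\sup_{t>0}P_t|f-P_tf|,\qquad Gf:=\Big(\int_0^\infty|t\partial_tP_tf|^2\frac{dt}{t}\Big)^{1/2},$$
and $G'$ is defined in the same way from $P_t'$. Since $f^{\#}$ vanishes for invariant $f$, the Fefferman--Stein inequality has to be considered on
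$$X_0:=\{f\in X:\lim_{t\to\infty}\|P_tf\|_X=0\}.$$
The singular integrals of this setting are the operators $\phi(A)$, where $\phi$ is bounded and holomorphic in a sector $\Sigma_\theta:=\{z\ne0:|\arg z|<\theta\}$. The imaginary powers of $A$ are typical examples.

Here is our main result.

\begin{theorem}\label{mr}
Let $T_t=e^{-tA}$ be a positive semigroup on a Banach function space $X$, and suppose that $K:=\|M\|_{X\to X}<\infty$. Then the four conditions below are equivalent:
\begin{enumerate}[(i)]
\item $M'$ is bounded on $X'$;
\item there is $L>0$ such that $\|f\|_X\le L\|f^{\#}\|_X$ for all $f\in X_0$;
\item $G'$ is bounded on $X'$;
\item $A$ has a bounded $H^\infty(\Sigma_\theta)$-calculus on $X$ for some (equivalently, for every) $\theta\in(\pi/2,\pi)$.
\end{enumerate}
If they hold and $K':=\|M'\|_{X'\to X'}$, then
\begin{align}
\|f\|_X&\le CK^4(K')^2\|f^{\#}\|_X,\quad f\in X_0,\label{fs}\\
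\|Gf\|_X&\le CK^2(K')^{1/2}\|f\|_X,\quad f\in X,\label{lp}\\
\|\phi(A)\|_{X\to X}&\le C_\theta(KK')^3\sup_{\Sigma_\theta}|\phi|,\quad \phi\in H_0^\infty(\Sigma_\theta),\label{hi}
\end{align}
where $C$ is an absolute constant and $C_\theta$ depends only on $\theta$.
\end{theorem}

The equivalence $({\rm i})\Leftrightarrow({\rm ii})$ is the counterpart of the criterion in \cite{L10}, and $({\rm i})\Leftrightarrow({\rm iv})$ plays the role of Rutsky's theorem.

Estimates such as (\ref{fs})--(\ref{hi}) have been obtained mainly by two methods. The first requires a doubling metric measure space and upper bounds for the kernel of $T_t$; see Duong and Robinson \cite{DR96} and Martell~\cite{M04}, who introduced sharp functions of the above type. The second requires contractivity on $L^p$ and uses dilations or transference; see Stein \cite{S70}, Cowling \cite{C83}, Duong \cite{D90} and, for functions with values in UMD lattices, Xu \cite{X15}. Without kernel bounds, the closest weighted result we know of is due to Domelevo, Kriegler and Petermichl \cite{DKP21}. It concerns sub-Markovian semigroups on $L^2(w)$, with $w$ in a semigroup $A_2$ class. In Theorem \ref{mr}, the two maximal inequalities replace all such assumptions, and $X$ is arbitrary.

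We single out two special cases.

\begin{cor}\label{cor}
The estimates (\ref{fs})--(\ref{hi}) hold in each of the following situations.
\begin{enumerate}[(a)]
\item $T_t$ is a symmetric sub-Markovian semigroup on $L^2(\mu)$, the norm of $X$ is order continuous, and $f\mapsto\sup_{t>0}T_t|f|$ is bounded on $X$ and on $X'$, with norms $K$ and $K'$.
\item $X=L^p(\mu)$, $1<p<\infty$, $T_t$ is a strongly continuous semigroup of positive contractions on $X$, $K=p'$ and $K'=p$.
\end{enumerate}
\end{cor}

Part (a) applies, for instance, to weighted and variable Lebesgue spaces over the Gauss space, or over any Riemannian manifold or weighted graph. On ${\mathbb R}^n$ it bounds $\phi(-\Delta)$ on $X$ in terms of the two norms of the centered maximal operator over balls, with no further dependence on $n$. In part (b), the estimates for $G$ and $\phi(A)$ are classical, but (\ref{fs}) seems to be new. A related interpolation theorem, for BMO spaces defined by quadratic oscillations with respect to Markov semigroups, was proved by Junge and Mei \cite{JM12}.

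In view of \cite{L26}, one may ask whether conditions (i)--(iv) are automatic on concave spaces. They are not, even for weighted $L^p$ spaces.

\begin{theorem}\label{ex}
Let $1<p<\infty$. There are a countable measure space, a weight $w$, and a symmetric sub-Markovian semigroup which is uniformly bounded on $L^p(w)$, such that $M$ is bounded on $L^p(w)$ and on $L^{2p}(w)'$, but not on $L^p(w)'=L^{p'}(w^{1-p'})$.
\end{theorem}

The two statements proved in \cite[Conjectures 1.1 and 1.2]{L24} also fail for this $M$. Indeed, in the notation of \cite{L24}, take $r=1$, $s=2$ and $X=L^{2p}(w)'$. Then $(X')^{s'}=L^p(w)$ and $X_{r,s}=L^p(w)'$.

The proof of Theorem \ref{mr} rests on a Carleson embedding theorem for the powers of an arbitrary positive operator (Lemma \ref{carl}), which takes the place of stopping cubes. It comes from the observation that the truncated maximal function is a subsolution of the heat equation. A property of this kind was used by Carneiro and Svaiter \cite{CS13} to study the regularity of maximal operators. We also borrow three known devices: the monotonicity of $P_t/t$, exploited by Mei \cite{Me08}; Garsia's proof of Hopf's lemma \cite{G65}; and the division of squared increments by a maximal function, familiar from martingale theory \cite{G73}.

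Section 2 collects the facts we need about function spaces and semigroups. Theorem \ref{mr} is established in Section 3, and Section 4 deals with Corollary \ref{cor} and Theorem \ref{ex}. The letter $C$ always denotes an absolute constant.

\section{Preliminaries}
\subsection{Banach function spaces}
We follow the conventions of \cite{LN24}. Thus, $X$ is a normed ideal of complex-valued measurable functions which has the Fatou property and contains an a.e. positive function. We write $\langle f,g\rangle:=\int_\Omega fg\,d\mu$. The space $X'$ is again a Banach function space, it consists of the order continuous functionals on $X$, and $X''=X$ isometrically.

If $Q$ is a positive operator on $X$ and $u,v\ge0$, then
\begin{equation}\label{cs}
\big(Q\sqrt{uv}\big)^2\le Qu\cdot Qv.
\end{equation}
To see this, apply $Q$ to $2\sqrt{uv}\le cu+v/c$ and minimize over rational $c>0$. We agree that $0/0=0$. Suprema of families of functions are essential suprema. For a norm continuous family they may be taken over the rational values of the parameter.

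\subsection{The Poisson semigroup}
For $\sigma\in L^1(0,\infty)$ set
$$T(\sigma)f:=\int_0^\infty\sigma(s)T_sf\,ds.$$
By dominated convergence, $f\mapsto\langle T(\sigma)f,g\rangle$ is order continuous for every $g\in X'$, so the adjoint of $T(\sigma)$ preserves $X'$. A non-increasing function $\sigma_0\in L^1$ is a limit of positive combinations of the functions $\chi_{(0,t)}$. Hence, if $|\sigma|\le\sigma_0$, then
\begin{equation}\label{dom}
|T(\sigma)f|\le\|\sigma_0\|_{L^1}Mf,\qquad |T(\sigma)'g|\le\|\sigma_0\|_{L^1}M'g.
\end{equation}

The subordination formula says that
$$P_t=T(p_t),\qquad p_t(s):=\frac{t}{2\sqrt\pi}s^{-3/2}e^{-t^2/4s}.$$
We put $P_0:=I$ and
$$\Psi_t:=-t\partial_tP_t,\qquad \Theta_t:=P_t+\Psi_t,\qquad P_*f:=\sup_{t\ge0}P_t|f|.$$
The map $t\mapsto P_t$ is smooth on $(0,\infty)$ in the operator norm. Since $X$ and $X'$ embed into weighted $L^1$ spaces, Fubini's theorem provides versions of $P_tf(x)$ and $P_t'g(x)$ which are smooth in $t$ for a.e. $x$. We always use these versions.

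\begin{prop}\label{pois}
The following properties hold on $X$, and also for the primed operators on $X'$.
\begin{enumerate}[(a)]
\item $P_t\le\frac tsP_s$ for $0<s\le t$.
\item $\Theta_t\ge0$ and $|\Psi_tf|+\Theta_t|f|\le CP_{t/2}|f|$.
\item $|f|\le Mf$ and $C^{-1}Mf\le P_*f\le CMf$.
\item For $0<t\le R$,
$$P_t=t\int_t^R\Theta_s\frac{ds}{s^2}+\frac tRP_R,\qquad \Theta_{2t}-\Theta_{2R}=4\int_t^R\Psi_s^2\,\frac{ds}{s}.$$
\end{enumerate}
\end{prop}

\begin{proof}
Part (a) holds because $p_t(s)/t$ decreases in $t$. With $y:=t^2/4s$, we have $\Theta_t=T(2yp_t)$, $\Psi_t=T((2y-1)p_t)$ and $p_t=2e^{-3y/4}p_{t/2}$. This gives (b).

The averages defining $Mf$ tend weakly to $|f|$ as $t\to0$, whence $|f|\le Mf$. The upper bound for $P_*f$ now follows from (\ref{dom}) and $p_t(s)\le Ct^{-2}(1+s/t^2)^{-3/2}$. For the lower bound, note that $p_t\ge C^{-1}t^{-2}$ on $[t^2/2,t^2]$, and split the interval of integration in the definition of $M$ dyadically.

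Part (d) follows from $\partial_t(P_t/t)=-\Theta_t/t^2$ and $\partial_t\Theta_{2t}=-4\Psi_t^2/t$.
\end{proof}

In particular, $K,K'\ge1$. We shall mostly work with a single operator $Q:=P_h$, $h>0$, for which (a) reads
\begin{equation}\label{mon}
Q^j\le\frac ji\,Q^i,\qquad 1\le i\le j.
\end{equation}

\subsection{The functional calculus}
We refer to \cite{H06} for the following facts. Let $\pi/2<\theta<\pi$. The algebra $H_0^\infty(\Sigma_\theta)$ consists of the holomorphic functions $\phi$ on $\Sigma_\theta$ such that $\phi(z)=O(\min(|z|,|z|^{-1})^\e)$ for some $\e>0$. The formula
$$\phi(A):=\frac1{2\pi i}\int_{\partial\Sigma_{\theta_1}}\phi(z)(z-A)^{-1}dz,\qquad \theta_1:=\frac{\theta}{2}+\frac{\pi}{4},$$
defines a homomorphism on this algebra. The operator $A$ has a \emph{bounded $H^\infty(\Sigma_\theta)$-calculus} if $\|\phi(A)\|\le L\sup_{\Sigma_\theta}|\phi|$ for some $L$ and all such $\phi$. For
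$$\psi(z):=\sqrt z\,e^{-\sqrt z},\qquad \psi_1(z):=(\sqrt z-z)e^{-\sqrt z},$$
we have $\Psi_t=\psi(t^2A)$ and $t\partial_t\Psi_t=\psi_1(t^2A)$.

\section{Proof of Theorem \ref{mr}}
Throughout this section $M$ is bounded on $X$. We prove that $({\rm i})\Leftrightarrow({\rm ii})$ and that $({\rm i})\Rightarrow({\rm iv})\Rightarrow({\rm iii})\Rightarrow({\rm i})$.

\subsection{A Carleson embedding theorem}
The first lemma uses nothing but positivity.

\begin{lemma}\label{maj}
Let $Q$ be a positive operator on a Banach function space, and let $f$ be an element of this space. Set $m_k:=\max_{k\le j\le N}|Q^jf|$ for $0\le k\le N$, and $m_k:=0$ for $k>N$. Let $e_k:=m_k-m_{k+2}\ge0$. Then
$$m_k\le\sum_{j=k}^NQ^{j-k}e_j,\qquad 0\le k\le N.$$
\end{lemma}

\begin{proof}
Since $Q|Q^jf|\ge|Q^{j+1}f|$, we have $m_{k+2}\le Qm_{k+1}$. Therefore $m_k\le e_k+Qm_{k+1}$, and it remains to iterate.
\end{proof}

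\begin{lemma}\label{carl}
Let $Q$ be a positive operator on $X$ whose adjoint preserves $X'$. For all non-negative $\ga_0,\dots,\ga_N\in X$ and $g\in X'$,
$$\sum_{k=0}^N\langle Q^k\ga_k,g\rangle\le2\Big\langle\max_{0\le j\le N}\sum_{k=0}^jQ^{j-k}\ga_k,\ \max_{0\le j\le N}(Q')^jg\Big\rangle.$$
\end{lemma}

\begin{proof}
Let $m_k$ and $e_k$ be the functions of Lemma \ref{maj} built from $Q'$ and~$g$. Then
$$\sum_{k=0}^N\langle\ga_k,(Q')^kg\rangle\le\sum_{k=0}^N\langle\ga_k,m_k\rangle\le\sum_{j=0}^N\Big\langle\sum_{k=0}^jQ^{j-k}\ga_k,e_j\Big\rangle,$$
and $\sum_je_j=m_0+m_1\le2m_0$.
\end{proof}

\subsection{The Fefferman--Stein inequality}
The next lemma serves as a local weak type $(1,1)$ estimate.

\begin{lemma}\label{hopf}
Let $Q=P_h$. Suppose that $0\le\f\le w\in X$ and $P_*w\le\beta w$. Then, for every integer $k\ge1$ and every $\la>0$,
$$Q^k\Big(\max_{0\le j\le6k}Q^j\f\Big)\le2\la\beta^2w+\frac{50\beta}{\la}Q^k\f.$$
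\end{lemma}

\begin{proof}
Let $S_0:=0$ and $S_j:=I+Q+\dots+Q^{j-1}$. Set
$$F:=\max_{0\le j\le6k+1}S_j(\f-\la w),\qquad E:=\{F>0\}.$$
On $E$ we have $F\le\f-\la w+QF$, while $F=0\le QF$ outside $E$. Hence $\la w\chi_E\le\f+QF-F$. By (\ref{mon}),
$$Q^k(QF-F)\le\frac1kQ^kF\le\frac1k\sum_{j=0}^{6k}Q^{k+j}\f\le49Q^k\f,$$
and so
\begin{equation}\label{weak}
\la Q^k(w\chi_E)\le50Q^k\f.
\end{equation}
It also follows from (\ref{mon}) that $Q^j\le\frac2{j+1}S_{j+1}$. Thus, for $j\le6k$, outside $E$ we have
$$Q^j\f\le\frac{2\la}{j+1}S_{j+1}w\le2\la\beta w.$$
On $E$ we use that $Q^j\f\le\beta w$. Altogether,
$$\max_{0\le j\le6k}Q^j\f\le2\la\beta w+\beta w\chi_E.$$
Applying $Q^k$ and using (\ref{weak}), we get the claim.
\end{proof}

\begin{proof}[Proof of $({\rm i})\Rightarrow({\rm ii})$ and of (\ref{fs})]
Let $f\in X_0$, $Q=P_h$ and $N\ge2$. Note that $f^{\#}\le2P_*P_*f\in X$. Let $m_k$ and $e_k$ be the functions of Lemma~\ref{maj} built from $Q^2$ and $f$. Then $|f|\le\sum_{k=0}^NQ^{2k}e_k$. Lemma \ref{carl} with $\ga_k=Q^ke_k$ and duality yield
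\begin{equation}\label{gar}
\|f\|_X\le CK'\Big\|\max_{0\le k\le N}Q^k(m_0-m_{k+2})\Big\|_X,
\end{equation}
because $e_0+\dots+e_k\le2(m_0-m_{k+2})$.

For $k\ge1$ set
$$\omega_k:=\max_{0\le j\le6k}|Q^jf-Q^kf|.$$
If $l:=\min(k+2,N)$, then $2l\le6k$, and therefore
$$m_0\le m_l+2\omega_k\le m_{k+2}+|Q^{2N}f|+2\omega_k.$$
Likewise, $m_0\le m_2+2\omega_1$. We insert this into (\ref{gar}) and let $N\to\infty$. Since $\|Q^{2N}f\|_X\to0$, we obtain
\begin{equation}\label{osc}
\|f\|_X\le CK'\Big(\|\omega_1\|_X+\big\|\sup_{k\ge1}Q^k\omega_k\big\|_X\Big).
\end{equation}

Let $\beta:=2\|P_*\|_{X\to X}\le CK$, and let
$$w:=2\sum_{j=0}^\infty\beta^{-j}P_*^{j+1}f$$
be the Rubio de Francia majorant. Then $w\ge2P_*f$, $P_*w\le\beta w$ and $\|w\|_X\le CK\|f\|_X$.

Fix $k\ge1$ and put $\f:=|f-Q^kf|$. We have $\f\le w$, $Q^k\f\le f^{\#}$ and
$$|Q^jf-Q^kf|\le Q^j\f+|Q^{k+j}f-Q^kf|.$$
Let $1\le j\le6k$, $t:=kh$ and $s:=jh/6\le t$. Then
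$$|Q^{k+j}f-Q^kf|\le\sum_{i=0}^5P_{t+(i-1)s}P_s|f-P_sf|\le6P_*f^{\#}.$$
Together with Lemma \ref{hopf}, this gives
$$Q^k\omega_k\le2\la\beta^2w+\frac{50\beta}{\la}f^{\#}+6P_*P_*f^{\#}.$$
The right-hand side depends neither on $k$ nor on $h$. By strong continuity, $\|\omega_1\|_X\to0$ as $h\to0$. Hence (\ref{osc}) implies
$$\|f\|_X\le CK'\Big(\la K^3\|f\|_X+\big(K/\la+K^2\big)\|f^{\#}\|_X\Big).$$
The choice $\la:=(2CK^3K')^{-1}$ proves (\ref{fs}).
\end{proof}

\begin{proof}[Proof of $({\rm ii})\Rightarrow({\rm i})$]
As in the Euclidean case (see \cite[Section 5]{L26}), we estimate the sharp function of the adjoint of a linearized maximal operator. We claim that, for $0\le a\in X$ and $t,\tau>0$,
\begin{equation}\label{cl}
P_t|P_\tau a-P_{t+\tau}a|\le CP_ta.
\end{equation}
If $\tau\le t$, the left-hand side is at most $P_{t+\tau}a+P_{2t+\tau}a\le5P_ta$. If $\tau>t$, then, by Proposition \ref{pois} (a) and (b),
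$$|P_\tau a-P_{t+\tau}a|\le C\int_\tau^{\tau+t}P_{s/2}a\,\frac{ds}{s}\le CP_{t/2}a,$$
and (\ref{cl}) follows since $P_{3t/2}\le\frac32P_t$.

Let $0\le g\in X'$ and $t_1,\dots,t_n>0$. Partition $\Omega$ into sets $E_j$ so that $\max_iP'_{t_i}g=P'_{t_j}g$ on $E_j$. Given $0\le a\in X$, set
$$F:=\sum_{j=1}^nP_{t_j}(a\chi_{E_j}),\qquad R:=\max_jt_j.$$
By (\ref{cl}), both $F^{\#}$ and $(P_RF)^{\#}$ are at most $CP_*a$. Also, $P_RF\le2P_Ra$. Finally, $F-P_RF\in X_0$, because $\|P_t-P_{t+R}\|\le CKR/t$. Thus (ii) gives $\|F\|_X\le CK(1+L)\|a\|_X$. Since $\langle a,\max_jP'_{t_j}g\rangle=\langle F,g\rangle$, the Fatou property and Proposition \ref{pois} (c) show that $K'\le CK(1+L)$.
\end{proof}

\subsection{The square function}
The following lemma is used for both $({\rm i})\Rightarrow({\rm iv})$ and $({\rm iii})\Rightarrow({\rm i})$. For the second implication it is important that the function is allowed to depend on $t$.

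\begin{lemma}\label{sq}
Let $u=(u_t)_{t\ge0}$ be a non-increasing family of non-negative functions in $X$ with only finitely many distinct members. Let $w:=P_*P_*u_0$, and, for $R>0$, set
$$G_R(u):=\Big(\int_0^R|\Psi_tu_t|^2\frac{dt}{t}\Big)^{1/2}.$$
Then, for every $0\le g\in X'$,
$$\langle G_R(u),g\rangle^2\le C\langle w,g\rangle\big\langle w,\sup_{0\le t\le R}P_t'g\big\rangle.$$
\end{lemma}

\begin{proof}
Let $N\ge2$, $h:=R/N$ and $Q:=P_h$. Define
$$f_k:=Q^ku_{4kh},\qquad m_k:=\sup_{j\ge k}Q^ju_0,$$
and
$$d_k:=m_k-m_{k+1},\qquad \nu_k:=Qm_k-m_{k+1}.$$
Then $0\le f_k\le m_k$, $f_{k+1}\le Qf_k$ and $d_k,\nu_k\ge0$. Moreover, $\sum_kd_k\le w$, and $Q^jm_k\le w$ for all $j,k\ge0$.

\emph{Step 1: a Carleson condition.} Set
$$\Gamma_k:=Q\Big(\frac{f_k^2}{m_k}\Big)-\frac{(Qf_k)^2}{Qm_k}.$$
Expanding the square, we see that
\begin{equation}\label{var}
\Gamma_k=\inf_{c\in[0,1]\cap{\mathbb Q}}Q\Big(\frac{(f_k-cm_k)^2}{m_k}\Big)\ge0,
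\end{equation}
since at a.e. point the quadratic polynomial in $c$ attains its minimum at $Qf_k/Qm_k\in[0,1]$.

On the cone $0\le a\le m$, the function $\Phi(a,m):=2m+a^2/m$ increases in $a$ and satisfies $\partial_m\Phi\ge1$. Therefore, $F_k:=\Phi(f_k,m_k)$ satisfies
$$QF_k=\Phi(Qf_k,Qm_k)+\Gamma_k\ge F_{k+1}+\nu_k+\Gamma_k.$$
Put $\ga_0:=0$ and $\ga_{k+1}:=\Gamma_k+\nu_k$. Iterating the last inequality, we get
$$\sum_{k=0}^jQ^{j-k}\ga_k\le Q^jF_0\le3Q^jm_0\le3w.$$
Let
$$Z:=\sum_{k=1}^{N-1}Q^{k+1}(\Gamma_k+\nu_k+d_k).$$
Using Lemma \ref{carl} for the terms $\Gamma_k+\nu_k$, and the bound $\sum_kd_k\le w$ for the remaining ones, we conclude that
\begin{equation}\label{Z}
\langle Z,g\rangle\le7\big\langle w,\sup_{0\le t\le R}P_t'g\big\rangle.
\end{equation}

\emph{Step 2: a pointwise estimate.} For $k\ge1$ let
$$D_k:=kQ^{2k}(I-Q)=k\int_{2kh}^{(2k+1)h}\Psi_s\frac{ds}{s}.$$
By Proposition \ref{pois} (a) and (b), $|D_k\f|\le CQ^k|\f|$ for all $\f\in X$. Hence, by (\ref{cs}) and the inequality $Q^k\le kQ$, for every constant $c\in[0,1]$,
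$$|D_k(f_k-cm_k)|^2\le Ck\,Q^km_k\cdot Q\Big(\frac{(f_k-cm_k)^2}{m_k}\Big).$$
Next, $|D_km_k|\le CQ^km_k$ and $D_km_k=kQ^{2k}(d_k-\nu_k)$, so that
$$|D_km_k|^2\le Ck\,Q^km_k\cdot Q^{2k}(d_k+\nu_k).$$
Combining the two estimates and using (\ref{var}), we obtain
$$|D_kf_k|^2\le Ck\,Q^km_k\cdot\big(\Gamma_k+Q^{2k}(d_k+\nu_k)\big).$$
Take square roots and apply $Q^{k+1}$. By (\ref{cs}) and $Q^{3k+1}\le3Q^{k+1}$,
$$|Q^{k+1}D_kf_k|^2\le Ck\,w\cdot Q^{k+1}(\Gamma_k+\nu_k+d_k).$$
Since $Q^{k+1}D_kf_k=k(I-Q)Q^{4k+1}u_{4kh}$, it follows that
$$H_N:=\Big(\sum_{k=1}^{N-1}k\,|(I-Q)Q^{4k+1}u_{4kh}|^2\Big)^{1/2}\le C\sqrt{wZ}.$$
By (\ref{Z}) and the Cauchy--Schwarz inequality, the estimate of the lemma holds with $H_N$ in place of $G_R(u)$.

\emph{Step 3: passage to the limit.} With $\tau:=4h\lfloor t/4h\rfloor$ we can write
$$16H_N^2=\int_{4h}^{4R}\tau\,\Big|\frac{P_{\tau+h}u_\tau-P_{\tau+2h}u_\tau}{h}\Big|^2dt.$$
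As $N\to\infty$, at a.e. point of $\Omega$ the integrand tends to $|\Psi_tu_t|^2/t$ for all but finitely many $t$. By Fatou's lemma, $G_R(u)\le4\liminf_NH_N$. A second application of Fatou's lemma finishes the proof.
\end{proof}

\begin{proof}[Proof of $({\rm i})\Rightarrow({\rm iv})$ and of (\ref{lp}), (\ref{hi})]
Apply Lemma \ref{sq} to the constant family $u_t=f\ge0$ and let $R\to\infty$. This gives (\ref{lp}) for $f\ge0$, and hence for all $f$. The proof of Lemma \ref{sq} did not use strong continuity at $t=0$, so it also applies to $P_t'$ on $X'$. Thus
\begin{equation}\label{lpd}
\|G'g\|_{X'}\le C(K')^2K^{1/2}\|g\|_{X'}.
\end{equation}

Let $\pi/2<\theta<\pi$, and let $\phi\in H_0^\infty(\Sigma_\theta)$ with $|\phi|\le1$. Since $\int_0^\infty\psi(t^2z)^3\frac{dt}{t}=\frac2{27}$, Fubini's theorem gives
\begin{equation}\label{rep}
\langle\phi(A)f,g\rangle=\frac{27}{2}\int_0^\infty\langle\phi(A)\Psi_t\Psi_tf,\Psi_t'g\rangle\frac{dt}{t}.
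\end{equation}
For $\operatorname{Re}z<0$ we have $(z-A)^{-1}=-\int_0^\infty e^{zs}T_s\,ds$. Inserting this into the Cauchy integral for $\phi(A)\Psi_t$, we find that $|\phi(A)\Psi_t\f|\le W_t|\f|$ for $\f\in X$, where
$$W_t:=T(\sigma_t),\qquad \sigma_t(s):=\frac1\pi\int_0^\infty|\psi(t^2re^{i\theta_1})|e^{-rs|\cos\theta_1|}dr.$$
The function $\sigma_t$ is non-increasing, and its integral is finite and depends only on $\theta$. By (\ref{dom}), $W_t$ and $W_t'$ are dominated by $C_\theta M$ and $C_\theta M'$.

Set $a:=Gf+Mf$ and $b:=G'g+M'g$. Then $|\Psi_tf|\le Ca$ and $|\Psi_t'g|\le Cb$. By (\ref{cs}) and the Cauchy--Schwarz inequality,
\begin{align*}
\langle W_t|\Psi_tf|,|\Psi_t'g|\rangle
&\le\Big\langle W_t\frac{|\Psi_tf|^2}{a},b\Big\rangle^{1/2}\Big\langle W_ta,\frac{|\Psi_t'g|^2}{b}\Big\rangle^{1/2}\\
&\le C_\theta\Big\langle\frac{|\Psi_tf|^2}{a},M'b\Big\rangle^{1/2}\Big\langle Ma,\frac{|\Psi_t'g|^2}{b}\Big\rangle^{1/2}.
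\end{align*}
Integrating with respect to $dt/t$ and using (\ref{rep}), we arrive at
$$|\langle\phi(A)f,g\rangle|\le C_\theta\langle a,M'b\rangle^{1/2}\langle Ma,b\rangle^{1/2}\le C_\theta(KK')^{1/2}\|a\|_X\|b\|_{X'}.$$
Now (\ref{hi}) follows from (\ref{lp}) and (\ref{lpd}).
\end{proof}

\begin{proof}[Proof of $({\rm iv})\Rightarrow({\rm iii})$]
This is the usual randomization argument, cf.~\cite{CDMY96}. Let $L$ be the bound of the calculus. For $t>0$ and signs $\e_k$, the finite sums $\sum_k\e_k\psi(4^kt^2z)$ and $\sum_k\e_k\psi_1(4^kt^2z)$ are bounded by $C_\theta$ on $\Sigma_\theta$. Set $v(t):=(\Psi'_{2^kt}g)_{k\in{\mathbb Z}}$. Passing to adjoints, averaging over the signs and applying Khintchine's inequality pointwise, we get
$$\big\||v(t)|_{\ell^2}\big\|_{X'}+\big\||\partial_tv(t)|_{\ell^2}\big\|_{X'}\le C_\theta L\|g\|_{X'},\qquad1\le t\le2.$$
This implies (iii), since
\[G'g=\Big(\int_1^2|v(t)|_{\ell^2}^2\frac{dt}{t}\Big)^{1/2}\le|v(1)|_{\ell^2}+\int_1^2|\partial_tv(t)|_{\ell^2}\,dt.\qedhere\]
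\end{proof}

\begin{proof}[Proof of $({\rm iii})\Rightarrow({\rm i})$]
Let $L:=\|G'\|_{X'\to X'}$. Fix $\e,R>0$, and let $\kappa$ be the best constant in the inequality
$$\big\|\sup_{0\le t\le R}P_t'P_\e'g\big\|_{X'}\le\kappa\|g\|_{X'},\qquad g\ge0.$$
It is finite by Proposition \ref{pois} (a). We will bound $\kappa$ in terms of $\sqrt\kappa$.

Take $g\ge0$ and $a\ge0$ with $\|g\|_{X'}=\|a\|_X=1$, and let $s_1,\dots,s_n\in(0,R]$. Partition $\Omega$ into sets $E_j$ on which $\max_i\Theta'_{2s_i}P'_\e g$ is attained at $i=j$. The family
$$u_t:=\sum_{j:\,s_j>t}a\chi_{E_j}$$
is non-increasing, and $u_0=a$. By Proposition \ref{pois} (d),
$$\big\langle a,\max_j\Theta'_{2s_j}P_\e'g\big\rangle=\langle a,\Theta'_{2R}P_\e'g\rangle+4\int_0^R\langle\Psi_t(a-u_t),P_\e'\Psi_t'g\rangle\frac{dt}{t}.$$
The first term on the right is at most $C\|P_{R+\e}\|\le CK$.

To handle the second term, note that
$$\Big(\int_0^\infty|P_\e'\Psi_t'g|^2\frac{dt}{t}\Big)^{1/2}\le P_\e'G'g=:\widetilde g.$$
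This follows from the positivity of $P_\e'$, on testing against a countable dense set of compactly supported functions in the unit ball of $L^2(dt/t)$. We have
$$\|\widetilde g\|_{X'}\le CKL,\qquad\big\|\sup_{0\le t\le R}P_t'\widetilde g\big\|_{X'}\le\kappa L.$$
By Lemma \ref{sq}, applied to $u$ and to the constant family $a$, the second term is at most
$$4\langle G_R(a)+G_R(u),\widetilde g\rangle\le CK^2(KL)^{1/2}(\kappa L)^{1/2}.$$
Duality and the Fatou property now give
$$\big\|\sup_{0<s\le2R}\Theta_s'P_\e'g\big\|_{X'}\le C(K+K^{5/2}L\sqrt\kappa).$$
By the first identity in Proposition \ref{pois} (d),
$$\sup_{0\le t\le R}P_t'P_\e'g\le\sup_{0<s\le R}\Theta_s'P_\e'g+P'_{R+\e}g.$$
Thus $\kappa\le C(K+K^{5/2}L\sqrt\kappa)$, and so $\kappa\le C(K+K^5L^2)$. Letting $\e\to0$ and $R\to\infty$ and using Proposition \ref{pois} (c), we conclude that $K'\le C(K+K^5L^2)$. Theorem \ref{mr} is proved.
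\end{proof}

\section{Proof of Corollary \ref{cor} and Theorem \ref{ex}}

\begin{proof}[Proof of Corollary \ref{cor}]
In case (a), $T_t$ acts on all non-negative functions by monotone convergence, and $M=M'$ is dominated by $\sup_tT_t$. So we only have to check strong continuity on $X$. If $f\in X\cap L^2$, then $T_tf\to f$ in measure as $t\to0$, and $\sup_tT_t|f|\in X$. By order continuity, $T_tf\to f$ in $X$, and $X\cap L^2$ is dense in $X$.

In case (b), we use Akcoglu's theorem \cite{A75}: for a positive contraction $Q$ on $L^p$, the operator $f\mapsto\sup_n\frac1n\sum_{j<n}Q^j|f|$ has norm at most $p'$. Applying it to $T_h$ and $T_h'$ and letting $h\to0$, we see that the norms of $M$ and $M'$ do not exceed $p'$ and $p$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ex}]
Since $(I+tA)^{-1}=\frac1t\int_0^\infty e^{-s/t}T_s\,ds$, we have
\begin{equation}\label{res}
e^{-1}Mf\le\sup_{t>0}(I+tA)^{-1}|f|\le Mf.
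\end{equation}
Hence we may work with resolvents.

\emph{Step 1: a triangular matrix.} Fix $b\in(2^{-1/p'},1)$. Let $V_d$ be the binary tree of depth $d$ with root $o$. Denote by $|x|$ the depth of a vertex $x$, by $\widehat x$ its parent, and by ${\mathcal D}_j(x)$ the set of its descendants of depth $|x|+j$. Number the vertices $1,2,\dots$ in depth-first order. Then the numbers of the vertices of the subtree rooted at $x$ are exactly the integers in an interval $I_x$ with integer endpoints, whose left endpoint is the number $n(x)$ of $x$. Put $\la_x:=2^{-n(x)}$ and
$$A_0f(y):=\la_y\Big(f(y)-b\sum_{x\in{\mathcal D}_1(y)}f(x)\Big).$$

Let $\operatorname{Re}z>0$ and $\alpha_x:=z\la_x/(1+z\la_x)$. Solving the system $(I+zA_0)v=f$ from the leaves upwards, we obtain
\begin{equation}\label{ker}
(I+zA_0)^{-1}f(y)=\sum_{j\ge0}b^j\sum_{x\in{\mathcal D}_j(y)}\Big(\prod_{\xi\in[y,x)}\alpha_\xi\Big)(1-\alpha_x)f(x),
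\end{equation}
where $[y,x)$ is the path from $y$ to $x$ with $x$ removed. Here
$$|\alpha_x|\le\min(1,|z|\la_x),\qquad|1-\alpha_x|\le\min\big(1,(|z|\la_x)^{-1}\big).$$
Consequently,
$$|\alpha_{\widehat x}||1-\alpha_x|\le2^{-\operatorname{dist}(\log_2|z|,\,I_{\widehat x})}.$$
The intervals belonging to vertices of equal depth are disjoint. So the sum of these quantities over all $x$ of a given depth is at most $C$, and (\ref{ker}) yields
$$\sup_{\operatorname{Re}z>0}|(I+zA_0)^{-1}f(y)|\le C\sum_{j\ge0}b^j\max_{x\in{\mathcal D}_j(y)}|f(x)|.$$
For fixed $j$ the sets ${\mathcal D}_j(y)$ are pairwise disjoint. Therefore,
\begin{equation}\label{up}
\Big\|\sup_{\operatorname{Re}z>0}|(I+zA_0)^{-1}f|\Big\|_{\ell^p}\le\frac{C}{1-b}\|f\|_{\ell^p}.
\end{equation}

On the other hand, for $z=1/\la_x$ we have $1-\alpha_x=1/2$ and
$$\prod_{\xi\in[o,x)}\alpha_\xi\ge\prod_{i\ge1}(1+2^{-i})^{-1}\ge e^{-1}.$$
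Looking at the $2^d$ leaves, we see that the transposed matrix satisfies
\begin{equation}\label{low}
\Big\|\sup_{t>0}(I+tA_0^{\top})^{-1}\chi_{\{o\}}\Big\|_{\ell^{p'}}\ge\frac{1}{2e}\big(2^{1/p'}b\big)^d,
\end{equation}
and the right-hand side tends to infinity with $d$.

Finally, let $\rho(x):=4^{-|x|}$. By (\ref{ker}), for $t>0$ the matrices $\rho^{-1/2}(I+tA_0)^{-1}\rho^{1/2}$ are all dominated by the single matrix with entries $(b/2)^j$ at the places $(y,x)$, $x\in{\mathcal D}_j(y)$. Its row and column sums are at most $(1-b)^{-1}$. By Schur's test,
\begin{equation}\label{mid}
\Big\|\sup_{t>0}|\rho^{1/2}(I+tA_0^{\top})^{-1}(\rho^{-1/2}g)|\Big\|_{\ell^{(2p)'}}\le\frac{\|g\|_{\ell^{(2p)'}}}{1-b}.
\end{equation}

\emph{Step 2: symmetrization.} Let $Jf(x):=f(\widehat x)$ for $x\ne o$, $Jf(o):=0$, and $A_\eta:=A_0-\eta J$. For fixed $d$, (\ref{ker}) shows that $z(I+zA_0)^{-1}$ is bounded on $\operatorname{Re}z>0$. By the Neumann series, $(I+zA_\eta)^{-1}\to(I+zA_0)^{-1}$ as $\eta\to0$, uniformly in $z$. Also, $A_0\rho>0$ everywhere. Hence we can choose $\eta=\eta(d)\in(0,1)$ so that $A_\eta\rho\ge0$ and (\ref{up})--(\ref{mid}) hold for $A_\eta$, with the loss of a factor $2$.

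Define $\pi(o):=1$ and $\pi(x):=\pi(\widehat x)\la_{\widehat x}b/\eta$. Then $A_\eta$ is symmetric with respect to the measure $\pi$. Set
$$Af:=\rho^{-1}A_\eta(\rho f),\qquad\mu:=\rho^2\pi,\qquad w:=\rho^p/\mu.$$
The matrix $A$ is symmetric with respect to $\mu$, its off-diagonal entries are non-positive, and $A1\ge0$. Thus $e^{-tA}$ is a symmetric sub-Markovian semigroup on $(V_d,\mu)$.

The map $f\mapsto\rho f$ is a lattice isometry of $L^p(w)=L^p(w\,d\mu)$ onto $\ell^p$ which carries $A$ to $A_\eta$. By duality and the symmetry of $A$, the map $g\mapsto g\mu/\rho$ is a lattice isometry of $L^p(w)'$ onto $\ell^{p'}$ which carries $A$ to~$A_\eta^\top$. In the same way, $A$ on $L^{2p}(w)'$ corresponds to $\rho^{1/2}A_\eta^\top\rho^{-1/2}$ on~$\ell^{(2p)'}$.

Now let $\Omega$ be the disjoint union of the trees $V_d$, $d\ge1$, with $\mu$, $w$ and $A$ defined on each tree as above. The operator $A$ is bounded on $L^p(w)$. By (\ref{up}), the operators $(I+zA)^{-1}$, $\operatorname{Re}z>0$, are uniformly bounded there, so $e^{-tA}$ is a bounded analytic semigroup on $L^p(w)$. In view of (\ref{res}), the three assertions about $M$ follow from (\ref{up}), (\ref{mid}) and~(\ref{low}).
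\end{proof}

We caution the reader that Theorem \ref{ex} is incompatible with the dominated ergodic theorem in the generality stated in \cite{B92}, which would apply to $I-A$ on $L^p(w)'$. No result of that paper is used here.

\end{document}
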